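# Two-Sided Laws for the First Penetration of Global Chaos in 2D Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzemos and Contopoulos introduced the first-penetration index $i(h)$, the number of lobes that an unstable asymptotic curve needs to reach the global chaotic sea. They found numerically that it diverges at a critical energy $h_c$, and fitted it by a hyperbola. We prove the divergence and bound its rate from both sides, for Poincaré maps with twist. Let $\Phi_h(c)$ be the least flux through a graph enclosing area $c$, and let $\Phi(h)$ be its minimum over $c$. For every smooth family,
$$C^{-1}\log(1/\Phi(h))\le i(h)\le 1+3\int dc/\Phi_h(c).$$
For almost every finitely smooth perturbation of any family, the lower bound improves to a power $C^{-1}\Phi(h)^{-\kappa}$. The index then lies between two powers of the inverse flux, and diverges at least as a power of $1/(h-h_c)$. Nothing is assumed about the rotation number or the smoothness of the last invariant curve.

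## 1. Introduction

In a Hamiltonian system with two degrees of freedom, a closed invariant curve of the Poincaré map is a complete barrier to transport. KAM theory provides many such curves near an integrable system, and they confine chaos to separate layers. As the energy grows, the curves break and leave cantori. A local chaotic domain joins the global chaotic sea when the last curve between them disappears.

Tzemos and Contopoulos [1] studied this transition in the generalized Hénon–Heiles system [2]
$$H=\tfrac12\left(p_x^2+p_y^2+\omega_1^2x^2+\omega_2^2y^2\right)+\varepsilon(xy^2+\alpha x^3)=h .$$
They followed the unstable curve of a periodic orbit and recorded the index $i(h)$ of the first lobe that reaches the sea. For one choice of parameters, their computations indicate that $i(h)\to\infty$ as $h\downarrow h_c\approx23.3$, approximately along a hyperbola.

The scaling theory of transport [3–5] predicts that the flux through a golden cantorus vanishes like $(h-h_c)^{3.01}$, and *mean* crossing times have been studied numerically in this framework [6]. The index is a *minimal* crossing time. A small flux does not by itself bound it from below, since a very thin lobe can cross early.

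The rigorous results closest to our problem give no polynomial rates. Birkhoff [7] and Mather [8] proved that orbits cross an annulus free of invariant curves. Katznelson and Ornstein [9] and Bernard [10] constructed such orbits by evolving discontinuous graphs. Arnaud and Berger [11] proved that orbits approach an irrational boundary curve more slowly than any exponential. Normal-form estimates need a smooth curve. The last curve is not expected to be smooth, and even $C^\infty$ twist maps can have non-differentiable invariant curves with Denjoy dynamics [12].

We address three questions.

1. *Does the index diverge, and how large can it be?* We prove divergence for every smooth twist family, and bound the index by an integral of the inverse flux with a universal constant (Theorem 1).

2. *Is the divergence at least a power law?* We prove that it is for almost every system (Theorem 2). The main step is a polynomial bound on the derivative along every almost invariant curve.

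3. *Why does a hyperbola fit?* The accepted, but unproved, golden scaling turns our integral into the power $(h-h_c)^{-0.987}$.

The upper bound builds on the graph evolution of [9, 10]. The lower bound uses perturbations by potentials, as in Mañé [13], and a discretisation with the Borel–Cantelli lemma, in the spirit of Kaloshin and Hunt [14].

Section 2 defines the flux and the index. Section 3 states the two theorems and proves them, apart from one estimate, which occupies Section 4. Section 5 summarises the results and their limits. The Appendix contains the probability calculation.

## 2. Flux Through Partial Barriers

We use area-preserving coordinates $(x,y)\in\mathbb T\times\mathbb R$ on the section, where $\mathbb T=\mathbb R/\mathbb Z$. The map $F=F_h$ is generated by $S=S_h$ through
$$y=-S_1(x,x'),\qquad y'=S_2(x,x'),$$
with numerical subscripts denoting partial derivatives. We assume the following.

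**(A1)** For $h$ in a compact interval, $S_h\in C^3(\mathbb R^2)$ and $S_h(x+1,x'+1)=S_h(x,x')$. The second and third derivatives are bounded by $K$, the twist condition $-S_{12}\ge1/K$ holds, and $\|S_h-S_{h'}\|_{C^1}\le K|h-h'|$.

Then $F$ has bounded first and second derivatives. A smooth twist family given on a compact annulus is brought to this form by the usual extension to the cylinder. By an invariant curve we mean an invariant graph, which is no restriction for curves around the cylinder [7].

As in [15], we describe trial curves by circle maps. A *barrier* is an increasing homeomorphism $g$ of $\mathbb R$ with $g(x+1)=g(x)+1$. Put
$$\gamma^-(x)=-S_1(x,g(x)),\qquad \gamma^+(x')=S_2(g^{-1}(x'),x'),\qquad \Delta=\gamma^+-\gamma^- .$$
The map $F$ sends the graph of $\gamma^-$, called the curve of the barrier, onto the graph of $\gamma^+$. The *area*, *flux* and *defect* of the barrier are
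$$c=\int_0^1\gamma^-dx,\qquad \varphi=\frac12\int_0^1|\Delta|\,dx,\qquad \delta=\max|\Delta| .$$
Invariant curves are the barriers with $\varphi=0$. Let $\Phi_h(c)$ be the infimum of the flux over the barriers of area $c$.

**Lemma 1.**

(a) The function $\gamma^+$ also has mean $c$. If $U'=\gamma^-$, there is a constant such that $e(x,x')=S(x,x')+U(x)-U(x')+\mathrm{const}$ satisfies $e\ge0$ and $e(x,g(x))\le\varphi$.

(b) We have $|\gamma^--c|\le K$ and $\delta\le2\sqrt{K\varphi}$.

(c) Replacing $g$ by $g+\tau$ changes $c$ and $\varphi$ by at most $K|\tau|$. The function $\Phi_h$ is 1-Lipschitz.

(d) Suppose that $h_j\to h$, and that barriers of $F_{h_j}$ have bounded areas and fluxes tending to zero. Then a subsequence of their curves converges uniformly to an invariant curve of $F_h$.

*Proof.* (a) The derivative of $U(x)+S(x,x')$ in $x$ is $S_1(x,x')-S_1(x,g(x))$, which has the sign of $g(x)-x'$. So the minimum $W(x')$ is attained only at $x=g^{-1}(x')$, and $W'=\gamma^+$. Since $W(x'+1)=W(x')+c$, the mean of $\gamma^+$ is $c$. The periodic function $W-U$ has derivative $\Delta$, hence oscillation at most $\varphi$. Take the constant to be $-\min(W-U)$.

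(b) By twist and the monotonicity of $g$, the difference quotients of $\gamma^-$ are at least $-K$, and those of $\gamma^+$ are at most $K$. The first fact and periodicity give $|\gamma^--c|\le K$. The difference quotients of $\Delta$ are at most $2K$, and $\Delta$ has mean zero. Its graph therefore encloses, on one side of the axis, a triangle of height $\delta$ and base $\delta/2K$. Thus $\varphi\ge\delta^2/4K$.

(c) Both $\gamma^\pm$ increase with $\tau$, and $\gamma^-$ does so at a rate between $1/K$ and $K$. They have equal means, so each changes in $L^1$ by exactly the change of $c$. Hence $\varphi$ changes by no more than $c$ does, and $c$ takes every real value.

(d) For $x<\tilde x$ we have $|\gamma^-(\tilde x)-\gamma^-(x)|\le K(\tilde x-x)+2\delta$, and $\delta\to0$. The Arzelà–Ascoli argument gives a common uniform limit of $\gamma^-$ and $\gamma^+$ along a subsequence. Its graph is invariant. ∎

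A *pseudograph* is a periodic function $\psi$ with finite one-sided limits everywhere and only downward jumps, that is, $\psi(x+)\le\psi(x-)$. It *lies in* a closed set $Y$ if $(x,\psi(x))\in Y$ for almost all $x$. In that case $(x,\psi(x\pm))\in Y$ for all $x$.

Let $\Sigma_h$ be a compact source set depending continuously on $h$. Let the sea be $\Omega=\{y\ge\sigma(x)\}$, with $\sigma$ continuous. We define
$$i(h)=\min\{n\ge0:\ F_h^n(\Sigma_h)\cap\Omega\ne\emptyset\}.$$
When $\Sigma_h$ is an initial piece of an unstable asymptotic curve, each iteration adds one outer lobe. Then $i(h)$ is the index of [1] up to an additive constant.

A *transition* at $h_c$ is specified by numbers $c_-<c_+$ with the following properties.

**(A2)** Some pseudograph of mean at least $c_-$ lies in $\Sigma_h$, and $\int_0^1\sigma\,dx\le c_+$.

**(A3)** The map $F_{h_c}$ has an invariant curve with area in $[c_-,c_+]$, and every such curve lies strictly above $\Sigma_{h_c}$ and strictly below $\Omega$. For $h>h_c$ there is no invariant curve with area in this range.

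Condition (A2) says that the source winds round the cylinder. It is used only for the upper bounds. We write
$$\Phi(h)=\min_{c_-\le c\le c_+}\Phi_h(c),$$
and $C$ denotes constants independent of $h$.

## 3. Penetration of the Global Chaotic Sea

### 3.1 The case of an arbitrary family

**Theorem 1.** *Assume (A1)–(A3). For $h>h_c$ close to $h_c$,*
$$0<\Phi(h)\le2K(h-h_c), \tag{1}$$
$$C^{-1}\log\frac1{\Phi(h)}\ \le\ i(h)\ \le\ 1+3\int_{c_-}^{c_+}\frac{dc}{\Phi_h(c)} . \tag{2}$$
*In particular, $i(h)$ is finite and tends to infinity as $h\downarrow h_c$.*

The upper bound holds because each iteration raises the area under a reachable pseudograph by at least half the least flux.

**Lemma 2.** If a pseudograph $\psi$ of mean $c$ lies in a compact set $Y$, then a pseudograph of mean at least $c+\frac12\Phi_h(c)$ lies in $Y\cup F(Y)$.

*Proof.* Let $\Psi$ be a primitive of $\psi$, and put
$$T\Psi(x')=\min_x\,[\Psi(x)+S(x,x')].$$
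The set $\mathcal M(x')$ of minimisers is nonempty and compact, because $S$ grows quadratically in $|x'-x|$. The function $T\Psi(x')-Kx'^2/2$ is concave, and $T\Psi(x'+1)=T\Psi(x')+c$. Hence $T\psi:=(T\Psi)'$ is a pseudograph of mean $c$.

At a minimiser we have $\psi(x-)\le-S_1(x,x')\le\psi(x+)$. Since jumps are downward,
$$\psi(x-)=\psi(x+)=-S_1(x,x')\qquad\text{for }x\in\mathcal M(x'). \tag{3}$$
Where $T\Psi$ is differentiable, $T\psi(x')=S_2(x,x')$, so $(x',T\psi(x'))=F(x,\psi(x\pm))$. Thus $T\psi$ lies in $F(Y)$.

By twist, the sets $\mathcal M(x')$ are ordered like $x'$, and by (3) they are disjoint. They depend upper semicontinuously on $x'$, so their convex hulls partition $\mathbb R$. Only countably many hulls are not single points. Define $g(x)=x'$ on the hull of $\mathcal M(x')$, and put $\gamma(x)=-S_1(x,g(x))$. The map $g$ is continuous and nondecreasing.

The maps $(1-\tau)g+\tau\,\mathrm{id}$, with $0<\tau<1$, are barriers. As $\tau\to0$, their functions $\gamma^-$ tend uniformly to $\gamma$, and their functions $\gamma^+$ tend boundedly and almost everywhere to $T\psi$. By Lemma 1(a),(c), the mean of $\gamma$ is $c$, and
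$$\Phi_h(c)\le\tfrac12\|T\psi-\gamma\|_{L^1}. \tag{4}$$

Now consider the pseudograph $\tilde\psi=\max(\psi,\gamma)$. It need not lie in $Y$, but we claim that $T\tilde\psi$ lies in $F(Y)$. Let $x$ be a minimiser for $\tilde\psi$ at $x'$. Applying (3) to $\tilde\psi$ gives
$$-S_1(x,x')=\max(\psi(x-),\gamma(x)).$$
If the maximum equals $\psi(x-)$, the point $(x,-S_1(x,x'))$ is in $Y$. Otherwise $-S_1(x,x')=\gamma(x)\ne\psi(x-)$. Then $x'=g(x)$, while $x\notin\mathcal M(x')$ by (3). So the hull of $\mathcal M(x')$ is not a point, which happens for only countably many $x'$. This proves the claim.

The pseudograph $\max(\psi,T\psi,T\tilde\psi)$ therefore lies in $Y\cup F(Y)$. Its mean is at least that of $\max(\psi,T\psi)$, which is $c+\frac12\|\psi-T\psi\|_{L^1}$. It is also at least that of $T\tilde\psi$, which is $c+\frac12\|\psi-\gamma\|_{L^1}$. The average of these two bounds is at least $c+\frac14\|T\psi-\gamma\|_{L^1}$, and (4) finishes the proof. ∎

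*Proof of Theorem 1.* Positivity in (1) follows from (A3) and Lemma 1(d). Next, use the circle map of an invariant curve of $F_{h_c}$ as a barrier for $F_h$. Its flux, and the change of its area, are at most $K(h-h_c)$. Lemma 1(c) gives the rest of (1).

For the upper bound, iterate Lemma 2 starting from (A2). This gives pseudographs lying in $\bigcup_{k\le n}F^k(\Sigma_h)$, with means satisfying
$$c_0\ge c_-,\qquad c_{n+1}\ge c_n+\tfrac12\Phi_h(c_n).$$
As long as $c_{n+1}\le c_+$, the Lipschitz property gives
$$\int_{c_n}^{c_{n+1}}\frac{dc}{\Phi_h(c)}\ge\int_0^{\Phi_h(c_n)/2}\frac{du}{\Phi_h(c_n)+u}=\log\frac32>\frac13 .$$
So $c_n>c_+$ after at most the number of steps stated in (2). A pseudograph of mean greater than $c_+$ enters $\Omega$.

For the lower bound, choose a barrier with area in $[c_-,c_+]$ and $\varphi\le2\Phi(h)$. By (1), (A3) and Lemma 1(d), for $h$ near $h_c$ its curve lies above $\Sigma_h$ and below $\Omega$. Its distance from $\Omega$ is at least some $r_0>0$ independent of $h$.

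An orbit from $\Sigma_h$ to $\Omega$ has a first point $u_0$ above $\gamma^-$. The preimage of $u_0$ is not above $\gamma^-$, so $u_0$ is not above $\gamma^+$. Let $X_0$ be the abscissa of $u_0$, and put
$$X_k=g^k(X_0),\qquad Z_k=(X_k,\gamma^-(X_k)). \tag{5}$$
Then
$$|u_0-Z_0|\le\delta,\qquad |F(Z_k)-Z_{k+1}|\le\delta . \tag{6}$$
Since $F$ is Lipschitz, $|F^k(u_0)-Z_k|\le C^k\delta$. Reaching $\Omega$ requires $C^k\delta\ge r_0$, and $\delta\le C\sqrt{\Phi(h)}$. ∎

Evaluating the integral in (2) gives the following consequence.

**Corollary.** *Suppose also that, for some $c_*(h)$, $\mu_1>0$ and $\mu_2>1$,*
$$\Phi_h(c)\ge C^{-1}\left[(h-h_c)^{\mu_1}+|c-c_*(h)|^{\mu_2}\right]\qquad(c_-\le c\le c_+). \tag{7}$$
*Then $i(h)\le C(h-h_c)^{-\mu_1(1-1/\mu_2)}$.*

The following application is heuristic. Near a critical golden curve, one level of the resonance hierarchy multiplies periods by $1.618$, divides fluxes and island areas by $4.339$, and divides parameter distances by $1.628$ [3, 4]. The area of a whole island chain is then divided by $4.339/1.618$. This suggests (7) with $\mu_1\approx3.01$ and $\mu_2\approx1.49$, and hence
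$$\mu_1\left(1-\frac1{\mu_2}\right)=\frac{\log1.618}{\log1.628}\approx0.987 .$$
This is the known correlation-length exponent of [4]. It would be very hard to distinguish from the hyperbola of [1].

### 3.2 The case of a typical family

Fix an integer $s\ge5$ and an amplitude $a>0$, as small as desired. Let $V$ be the random potential
$$V=a\sum_f\frac{\xi_f\,f}{\sqrt{1+(2\pi k_f)^{2s}}}.$$
Here $f$ runs over the real trigonometric orthonormal basis of $L^2(\mathbb T)$, $k_f$ is the frequency of $f$, and the $\xi_f$ are independent standard Gaussian variables. Almost surely $V\in C^{s-2}$.

The generating function $S_h(x,x')+V(x')$ describes $F_h$ followed by the kick $y\mapsto y+V'(x)$. It satisfies (A1) with a larger $K$. From now on $F$, $S$, $K$, $\Phi$ and $i$ refer to this perturbed family.

**Theorem 2.** *There is $\kappa>0$, depending only on $s$, with the following property. Take any family satisfying (A1). For almost every $V$, at every transition (A2)–(A3) of the perturbed family,*
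$$C^{-1}\Phi(h)^{-\kappa}\le i(h)\le C\,\Phi(h)^{-1}\qquad\text{and}\qquad i(h)\ge C^{-1}(h-h_c)^{-\kappa}$$
*for all $h>h_c$ close to $h_c$.*

The theorem rests on an estimate that holds for all energies and all barriers simultaneously.

**Proposition 3.** There are $P,Q>0$, depending only on $s$, with the following property. For almost every $V$ and every bound on $|c|$, there is $n_0$ such that, for every $n\ge n_0$, every $h$ and every barrier with $\varphi\le n^{-Q}$:

(a) Along each sequence (5), $\|DF(Z_{k-1})\cdots DF(Z_j)\|\le n^P$ for $0\le j<k\le n$.

(b) Put $\delta_n=2\sqrt K\,n^{-Q/2}$. If $|u_0-Z_0|\le\delta_n$, then $|F^k(u_0)-Z_k|\le\sqrt{\delta_n}$ for $0\le k\le n$.

*Proof of Theorem 2.* Take the barrier used for the lower bound in Theorem 1, and let $n=\lfloor(2\Phi(h))^{-1/Q}\rfloor$. Then $\varphi\le n^{-Q}$ and $\delta\le\delta_n$. By (6) and Proposition 3(b), an orbit that has just crossed the curve stays within $\sqrt{\delta_n}<r_0$ of it for $n$ further steps. Hence $i(h)>n$, and we may take $\kappa=1/Q$. The other inequalities follow from (1) and (2). ∎

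## 4. Orbits Near a Barrier of Small Flux

We now prove Proposition 3. Rapid growth of the derivative along a barrier would make the action nearly degenerate in many independent ways, and a random potential does not allow this.

### 4.1 Near-degeneracies of the action

A *chain* is a finite sequence $x_0,\dots,x_n$, with action $\sum_{k<n}S(x_k,x_{k+1})$. We use two kinds of *class* of chains.

- In an open class, $n$, $x_0$ and $x_n$ are prescribed. The *sites* are $x_1,\dots,x_{n-1}$ modulo 1.
- In a closed class, $n$ and the integer $x_n-x_0$ are prescribed. The sites are $x_1,\dots,x_n$ modulo 1.

Given a barrier, the *excess* of a chain is $\sum_{k<n}e(x_k,x_{k+1})\ge0$. Within a class it differs from the action by a constant.

For an integer $t$, called the scale, put
$$\ell=t^{-1},\qquad d=t^{-3s},\qquad\rho=t^{-8s},\qquad m=50 .$$
A *flat system* at scale $t$, with constant $R$, consists of:

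- points $z_1,\dots,z_m\in d\mathbb Z/\mathbb Z$ whose arcs $I_\nu=(z_\nu-\ell,z_\nu+\ell)$ are disjoint;
- chains $x^0,\dots,x^m$ of one class, of length $n\le1/\rho$, with steps at most $R$ and excess at most $R\rho$.

The chains must follow one of two patterns.

**(I)** The chain $x^0$ has no site in $\bigcup I_\nu$. For $\nu\ge1$, the chain $x^\nu$ has exactly one site there, at $z_\nu$.

**(II)** The chain $x^0$ has exactly one site in each arc, at its centre. For $\nu\ge1$, the same holds for $x^\nu$, except that its site in $I_\nu$ is $z_\nu+d$.

**Lemma 4.** For almost every $V$ and every $R$, there is $t_0$ such that, for $t\ge t_0$ and all $h$, no barrier with $|c|\le R$ has a flat system at scale $t$ with constant $R$.

The proof is in the Appendix. Fix such a $V$ and a bound on $|c|$. Below, constants and the meaning of "large" do not depend on $h$ or on the barrier.

By Lemma 1(b), the steps of $g$ are bounded, and $\nabla e$ is bounded on bounded steps. Thus an orbit of $g$ of length $n$ has excess at most $n\varphi$. Moving its ends by $O(\rho)$ adds $O(\rho)$ to the excess.

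### 4.2 The circle map of a barrier

**Lemma 5.** Let $t$ be large and $\varphi\le t^{-16s}$. Every open arc $I$ of length at least $200/t$ meets $g^q(I)$ for some $1\le q\le t^{8s}$.

*Proof.* Suppose not, and put $N=1/\rho=t^{8s}$. Any $N+1$ consecutive iterates of $I$ are disjoint. So there are $1\le k_1,k_2\le N/2$ for which $g^{-k_1}(I)$ and $g^{k_2}(I)$ have length at most $3\rho$.

Choose grid points $z_0,\dots,z_m$ with disjoint $\ell$-neighbourhoods inside $I$. Take their orbits from time $-k_1$ to time $k_2$, and replace the ends of each by those of the orbit of $z_0$. These chains belong to one open class and have excess at most $N\varphi+C\rho\le C\rho$. Each has exactly one site in $I$. They form a flat system of type (I), contrary to Lemma 4. ∎

**Lemma 6.** Put $A=129s^2$. If $n$ is large and $\varphi\le n^{-A}$, then
$$\operatorname{dist}(g^q(x)-x,\mathbb Z)\ge n^{-A}\qquad\text{for all }x\text{ and }1\le q\le n .$$

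*Proof.* Suppose not. The function $\tau\mapsto(g+\tau)^q(x)$ is continuous and increases at least as fast as $\tau$. So for some $|\tau|\le n^{-A}$, the barrier $\tilde g=g+\tau$ has a periodic orbit of period at most $n$. By Lemma 1(c), its flux is at most $Cn^{-A}$.

Let $q$ now be the least period. The orbit cuts the circle into $q$ arcs, which $\tilde g$ permutes cyclically. One of them, $I$, has length at least $1/n$. Let $G=\tilde g^q-p$, with the integer $p$ chosen so that $G$ fixes the ends of a lift of $I$. Put
$$t_1=200n,\qquad \rho_1=t_1^{-8s},\qquad t_2=200/\rho_1 .$$
For large $n$, the flux of $\tilde g$ is below $t_2^{-16s}$, since the latter is a constant times $n^{-128s^2}$.

For $z\in I$, the open arc between $z$ and $G(z)$ is disjoint from all its images under $\tilde g$. Lemma 5 at scale $t_2$ therefore gives $|G(z)-z|<\rho_1$ throughout $I$.

Choose $z_0,\dots,z_m\in I$ as in Lemma 5, at scale $t_1$. The chains
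$$z_\nu,\ \tilde g(z_\nu),\ \dots,\ \tilde g^{q-1}(z_\nu),\ z_\nu+p$$
belong to one closed class. Each has excess at most $C\rho_1$ and exactly one site in $I$. This is a flat system of type (I), a contradiction. ∎

**Lemma 7.** Put $B=8sA$. If $t$ is large and $\varphi\le t^{-B}$, then all forward and backward iterates of an arc of length at least $200/t$ have length at least $t^{-B}$.

*Proof.* By Lemma 5, the arc meets its image under $g^q$ for some $q\le t^{8s}$. The same is then true of each iterate of the arc. Each iterate therefore contains two points $x$ and $g^q(x)$. Apply Lemma 6 with $n=t^{8s}$. ∎

### 4.3 The variational equation

For large $n$, put
$$t=3n^A,\qquad \eta=t^{-3s},\qquad t'=200n^2/\eta,$$
$$P=m\,[\,2B(3sA+3)+2\,],\qquad Q=5(P+1).$$
Note that $t'\le n^{3sA+3}$. The assumption $\varphi\le n^{-Q}$ and Lemma 1(b) imply
$$\varphi\le n^{-A},\quad n\varphi\le t^{-8s},\quad\delta\le\eta^2,\quad\varphi\le t'^{-B},\quad\delta\le t'^{-B-1}. \tag{8}$$

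Let $X_0,\dots,X_n$ be an orbit of $g$. The derivative of the action with respect to an interior $x_k$ equals $\Delta(X_k)$ there. The Hessian $\mathcal H$ with fixed ends is tridiagonal. Its diagonal entries are $a_k$ and its off-diagonal entries are $-b_k$, where
$$a_k=S_{22}(X_{k-1},X_k)+S_{11}(X_k,X_{k+1}),\qquad b_k=-S_{12}(X_k,X_{k+1}).$$
Tangent vectors carried by the matrices $DF(Z_k)$ have horizontal components satisfying
$$-b_{k-1}\zeta_{k-1}+a_k\zeta_k-b_k\zeta_{k+1}=0 . \tag{9}$$

**Lemma 8.** The matrix $\mathcal H$ has fewer than $m$ eigenvalues below $\eta$.

*Proof.* Otherwise $\langle\mathcal H\zeta,\zeta\rangle\le\eta|\zeta|^2$ on some subspace $L$ of dimension $m$. Choose times $k_1,\dots,k_m$ for which the corresponding $m\times m$ minor of a basis of $L$ is largest in modulus. By Cramer's rule, any values of modulus at most $2d$ at these times extend to a vector $\zeta\in L$ with $\max_k|\zeta_k|\le2md$. Here we work at scale $t$, so $d=\eta$.

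Let $z_\nu$ be the grid point nearest to $X_{k_\nu}$. Choose $m+1$ such vectors so that the chains $X+\zeta$ take, at the times $k_\nu$, the positions required in (II). By Lemma 6, the points $X_k$ are at least $n^{-A}=3\ell$ apart on the circle. Thus the arcs $I_\nu$ are disjoint and contain no other sites of these chains.

Taylor's formula and (8) bound each excess by
$$n\varphi+Cn(\delta d+\eta d^2+d^3)\le\rho+Cnd^3\le C\rho .$$
We have built a flat system of type (II), a contradiction. ∎

Let $\mathcal H_{jk}$ be the block of $\mathcal H$ on the times strictly between $j$ and $k$. Let $D(j,k)$ be the value at time $k$ of the solution of (9) with $\zeta_j=0$ and $\zeta_{j+1}=1/b_j$. The three-term recursion for determinants gives
$$D(j,k)=\frac{\det\mathcal H_{jk}}{b_j\cdots b_{k-1}}, \tag{10}$$
where an empty determinant equals 1.

**Lemma 9.** If $\mathcal H_{jk}\ge\eta$, then $0<D(j,k)\le Cn\,t'^{2B}$.

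*Proof.* By continuity, there is a second orbit $\tilde X>X$ of $g$ such that the differences $w_l=\tilde X_l-X_l$ satisfy
$$\max_{j\le l\le k}w_l=200/t'=\eta/n^2 .$$
Lemma 7 gives $w_l\ge t'^{-B}$ for all $l$.

Subtract the gradients of the action at the two orbits. For $j<l<k$ this gives
$$-\bar b_{l-1}w_{l-1}+\bar a_lw_l-\bar b_lw_{l+1}=\Delta(\tilde X_l)-\Delta(X_l),$$
where the coefficients are those of the Hessian averaged over the segment from $X$ to $\tilde X$. They differ from $a_l$ and $b_l$ by at most $C\eta/n^2$. Absorb the right side into $\bar a_l$. By (8), this changes $\bar a_l$ by at most $2\delta\,t'^B\le\eta/n^2$.

Thus $w$ is a positive solution of an equation of the form (9), whose symmetric matrix $\bar{\mathcal H}_{jk}$ satisfies $\|\bar{\mathcal H}_{jk}-\mathcal H_{jk}\|\le C\eta/n^2$. Reduction of order gives, for this equation,
$$\bar D(j,k)=w_jw_k\sum_{l=j}^{k-1}\frac1{\bar b_lw_lw_{l+1}}\le Kn\,t'^{2B}.$$
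Since $\mathcal H_{jk}\ge\eta$, corresponding eigenvalues of the two matrices have ratio $1+O(n^{-2})$. The same holds for $\bar b_l/b_l$. Formula (10) now gives $0<D(j,k)\le2\bar D(j,k)$ for large $n$. ∎

*Proof of Proposition 3.* (a) Put $j_0=0$. As long as this is possible, let $j_{r+1}$ be the least $k\le n$ for which $\mathcal H_{j_rk}$ has an eigenvalue below $\eta$. Successive blocks are separated by the time $j_{r+1}$, so their eigenvectors, extended by zero, are both orthogonal and $\mathcal H$-orthogonal. By Lemma 8 there are fewer than $m$ such blocks.

The interval $[0,n]$ therefore splits into at most $m$ stretches, joined by single steps, on each of which every block is at least $\eta$. For $j<k$, a solution of (9) satisfies
$$\zeta_k=b_jD(j,k)\,\zeta_{j+1}-b_jD(j+1,k)\,\zeta_j ,$$
with $D(k,k)=0$. By twist, two consecutive horizontal components determine the tangent vector, with uniformly bounded changes of coordinates.

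Lemma 9 thus bounds every product of derivatives within a stretch by $Cn\,t'^{2B}$. Any product within $[0,n]$ is at most $(Cn\,t'^{2B})^m\le n^P$ for large $n$.

(b) The differences $v_k=F^k(u_0)-Z_k$ satisfy
$$v_{k+1}=DF(Z_k)v_k+O(|v_k|^2+\delta_n).$$
By (a) and variation of constants,
$$|v_k|\le Cn^{P+1}\Big(\delta_n+\max_{j<k}|v_j|^2\Big).$$
If $|v_j|\le\sqrt{\delta_n}$ for $j<k$, then $|v_k|\le2Cn^{P+1}\delta_n$. This is at most $\sqrt{\delta_n}$ for large $n$, because $Q>4(P+1)$. Induction completes the proof. ∎

Proposition 3 applies in particular to invariant curves, for which $\varphi=0$. Part (b) also holds backward in time, since a $2\times2$ matrix of determinant 1 has the same norm as its inverse. So, for almost every $V$, every invariant curve $\Gamma$ satisfies
$$\max_\Gamma\|DF^n\|\le Cn^P,\qquad \operatorname{dist}(F^n(u),\Gamma)\ge C^{-1}n^{-Q/2}$$
for each $u\notin\Gamma$ and all large $n$. For typical maps, this improves the subexponential estimate of [11] to a power law. It cannot hold for every map, as an invariant curve through a saddle shows.

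## 5. Conclusions

We have replaced the numerical divergence of the first-penetration index by two-sided bounds. The results are as follows.

1. For every smooth twist family, the index diverges at the critical energy, at least logarithmically.

2. The index never exceeds $1+3\int dc/\Phi_h(c)$. This is a quantitative form of Birkhoff's crossing theorem, and it requires fluxes through graphs only.

3. For almost every perturbation of any family, the index lies between $C^{-1}\Phi^{-\kappa}$ and $C\Phi^{-1}$. It therefore diverges at least as a power of $1/(h-h_c)$, whatever the last invariant curve may be.

4. For the same perturbations, the derivative grows at most polynomially along every invariant curve, and orbits approach these curves at most polynomially fast.

These results have limits. The exponent $\kappa=1/Q$ is explicit but extremely small, and we do not prove the hyperbolic law itself. The exponent $0.987$ is an upper bound that depends on the unproved hypothesis (7). Conditions (A1)–(A3) have not been verified for the parameter values of [1]. If they hold there, Theorem 1 applies to that system directly, while Theorem 2 applies to almost all finitely smooth perturbations of its section map.

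## Appendix

We prove Lemma 4. It suffices to fix an integer $R$ and consider potentials with $\|V\|_{C^3}\le R$, and then take a countable union over $R$. Constants may depend on $R$, $s$, $a$ and the unperturbed family.

*Reduction to finitely many events.* Suppose that a flat system exists at scale $t$. For an open class, translate the chains so that $x_0\in[0,1)$, and move their two common ends to the grid $\rho\mathbb Z$. The sites do not change, and the excesses remain at most $C\rho$. For a closed class no move is needed.

Let $\mathcal A_\nu$ be the infimum of the action over all chains of the resulting class that have the same sites in $\bigcup I_\mu$ as $x^\nu$, counted with multiplicity. The excess is nonnegative on the whole class and is at most $C\rho$ on $x^\nu$. Therefore
$$|\mathcal A_\nu-\mathcal A_0|\le C\rho,\qquad\nu=1,\dots,m. \tag{11}$$
Now move $h$ to a fixed net of spacing $\rho^2$. Every action changes by at most $Kn\rho^2\le K\rho$, so (11) persists with a larger constant.

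The event (11) no longer mentions the barrier. It is specified by the pattern, the centres, the class and the energy. There are at most $d^{-m}$ choices of centres. The numbers of choices for $n$, $x_0$, $x_n$ and $h$ are respectively $O(\rho^{-1})$, $O(\rho^{-1})$, $O(\rho^{-2})$ and $O(\rho^{-2})$. Closed classes are fewer. In all there are at most $Cd^{-m}\rho^{-6}$ events.

*Probability of one event.* Fix a smooth function $\beta$ supported in $(-1,1)$, with $\beta(u)=1+u$ for $|u|\le\frac12$. Put $\beta_\nu(x)=\beta((x-z_\nu)/\ell)$ on the circle. The potential $V$ is the standard Gaussian vector associated with the Hilbert norm
$$\|f\|^2=a^{-2}\int_0^1\left(f^2+(f^{(s)})^2\right)dx .$$
The $\beta_\nu$ have disjoint supports, so they are orthogonal in this norm, and $\|\beta_\nu\|\le C\ell^{-s}$. Consequently
$$V=V^\perp+\sum_{\nu=1}^m\xi_\nu\beta_\nu ,$$
where the $\xi_\nu$ are centred Gaussian variables of variance $\|\beta_\nu\|^{-2}$, independent of each other and of $V^\perp$. Their densities are at most $C\ell^{-s}$.

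All chains competing for $\mathcal A_\nu$ receive the same contribution from the functions $\beta_\mu$, because their sites in the supports are prescribed. In an open class, the term $V(x_n)$ is common to all $\nu$. Hence
$$\mathcal A_\nu-\mathcal A_0=\lambda\,\xi_\nu+(\text{a function of }V^\perp),$$
with $\lambda=1$ for pattern (I) and $\lambda=d/\ell$ for pattern (II). In both cases $\lambda\ge d$. Conditioning on $V^\perp$ shows that (11) has probability at most $(C\rho\,\ell^{-s}/d)^m$.

*Summation.* The probability that some event occurs at scale $t$ is at most
$$C\rho^{-6}\left(\frac{\rho}{d^2\ell^s}\right)^m=C\,t^{48s}\,t^{-50s}=C\,t^{-2s}.$$
This is summable over $t$, and the Borel–Cantelli lemma proves Lemma 4. ∎
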